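\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\wt}{\widehat{\boldsymbol\tau}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\title{Sharp Constants for Multiple Change-Point Detection and Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A piecewise constant vector of length $n$ is observed in sub-Gaussian noise. We want to localize its high-energy change-points at the parametric rate, without spurious estimates, when arbitrarily many weak change-points may be present. Verzelen, Fromont, Lerasle and Reynaud-Bouret solved this problem up to an unspecified constant in the energy condition. They conjectured that this constant exceeds its value $1$ for segment detection. We prove the conjecture and show that the exact constant for recovering a given change-point is $\sqrt2$. For the simultaneous recovery of $m$ change-points of height $\Delta$ and length $\ell$, we identify the threshold
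$|\Delta|\sqrt{\ell/2}=\sqrt{2\log(n/\ell)}+2\sqrt{\log m}$.
It is asymptotically necessary for all $m\le n/\ell$. We attain it when $m\le (n/\ell)^{1/6}$, and within a factor $1.18$ otherwise. Finally, we show that the exact energy threshold for estimating the number of change-points is $\sqrt{2\log(n/\ell)}+\sqrt{2\log m}$, over the whole range of $m$.
\end{abstract}

\section{Introduction}

Finding the jumps of a noisy signal is an old problem~\cite{Page,YaoAu}, and its optimal rates are now known. The detection threshold is logarithmic in the sample size, so changing its constant amounts to raising the sample size to a power. This paper is about that constant. We observe
\[
Y_i=\theta_i+\epsilon_i,\qquad i=1,\dots,n,
\]
where the $\epsilon_i$ are independent and satisfy $\E[e^{t\epsilon_i}]\le e^{t^2/2}$ for all real $t$.

\subsection{Model and statistical problems}

Let $\tau_1<\dots<\tau_K$ be the indices $i$ with $\theta_i\ne\theta_{i-1}$, and set $\tau_0=1$, $\tau_{K+1}=n+1$, $d_k=\tau_{k+1}-\tau_k$. The change-point $\tau_k$ has \emph{height} $\Delta_k=\theta_{\tau_k}-\theta_{\tau_k-1}$ and \emph{length} $\ell_k=d_{k-1}\wedge d_k$. Its \emph{energy} and its \emph{symmetric energy} are
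\[
E_k=|\Delta_k|\sqrt{\frac{d_{k-1}d_k}{d_{k-1}+d_k}},\qquad S_k=|\Delta_k|\sqrt{\frac{\ell_k}{2}},
\]
so that $S_k\le E_k\le\sqrt2\,S_k$. As in~\cite{VFLR}, we say that $\tau_k$ has \emph{$(\kappa,q)$-high energy} if
\begin{equation}\label{eq:high}
E_k>\kappa\sqrt{2\log\Big(\frac{n(d_{k-1}+d_k)}{d_{k-1}d_k}\Big)+q}\, .
\end{equation}
The \emph{cell} of $\tau_k$ is $\big(\frac{\tau_{k-1}+\tau_k}2,\frac{\tau_k+\tau_{k+1}}2\big]$, the first and last cells being extended to the ends of the series. Verzelen et al.~\cite{VFLR} require three properties of an estimator $\wt\subset\{2,\dots,n\}$, on an event $\cA$ of high probability.
\begin{description}
\item[(NoSp)] No cell contains two points of $\wt$, and $\wt$ is empty if $K=0$.
\item[(Detec)] For high-energy $\tau_k$, $\ \dist(\wt,\tau_k)\le\frac{\ell_k}{2}\wedge c\,\frac{\log(1\vee n\Delta_k^2)+q}{\Delta_k^2}$.
\item[(Loc)] For high-energy $\tau_k$ and all $z\geq1$, $\ \P\big(\cA\cap\{\dist(\wt,\tau_k)\ge cz/\Delta_k^2\}\big)\le c'e^{-z}$.
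\end{description}
Nothing is assumed about the other change-points. We call $\kappa$ \emph{achievable} if, for every $\alpha\in(0,1)$, there are constants $q,c,c'$ and estimators such that, for all $n$ and $\theta$:
\begin{itemize}
\item (NoSp) holds with probability at least $1-\alpha$;
\item each $(\kappa,q)$-high-energy change-point satisfies (Detec) and (Loc) for some event $\cA$ of probability at least $1-\alpha$.
\end{itemize}
We call $\kappa$ \emph{uniformly achievable} if the same event serves for all these change-points.

\subsection{State of the art}

\paragraph{Results up to constants.} Many procedures are consistent when all change-points are strong enough by an unspecified or non-sharp factor~\cite{FMS,BCF,WYR,ChoKirch}. Verzelen et al.~\cite{VFLR} allowed weak change-points and proved that some large $\kappa$ is uniformly achievable. For the detection of a segment in a null background, the exact constant is $\kappa=1$~\cite{ADH,ChanWalther}. They conjectured that $\kappa=1$ does not suffice for change-points (Section~6.3 of the arXiv version of~\cite{VFLR}).

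\paragraph{Exact constants.} The closest work is that of Jang and Walther~\cite{JW}. Their method returns possibly overlapping intervals, each of which contains a change-point. They prove that the threshold for detecting $m$ change-points in this sense is
\begin{equation}\label{eq:JW}
E_k=\sqrt{2\log(n/\ell_k)}+\sqrt{2\log m}\, .
\end{equation}
This corresponds to $\kappa=1$ for one change-point and to $\kappa=2$ for all of them. They conclude that, for their notion of detection, segments are no easier than change-points. They also bound $K$ from below by counting disjoint intervals. Davis and Walther~\cite{DW} obtain constants for intervals under false discovery rate control. Neither paper gives the constant for point estimators subject to (NoSp), and we know of no matching bounds for the estimation of $K$.

\subsection{Our contribution}

\paragraph{The exact constant is $\sqrt2$.} Every $\kappa>\sqrt2$ is achievable and no $\kappa<\sqrt2$ is. Even without (Loc), one needs $\kappa\ge\sqrt{3/2}$. The conjecture of~\cite{VFLR} is therefore true for the properties in which that paper is phrased. The quantity that governs the problem is $S_k$ rather than $E_k$.

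\paragraph{The price of simultaneous recovery.} For $m$ change-points, \eqref{eq:JW} must be replaced by
\begin{equation}\label{eq:new}
S_k=\sqrt{2\log(n/\ell_k)}+\sqrt2\,\sqrt{2\log m}\, .
\end{equation}
We prove the lower bound for all $m\le n/\ell_k$. One procedure matches it for $m\le(n/\ell_k)^{1/6}$. For larger $m$ our bounds do not match: they differ by a factor of at most $1.18$.

\paragraph{Counting is no harder than detecting.} The number of change-points can be estimated exactly at the threshold~\eqref{eq:JW}, for all $m$, and this is optimal. When all change-points lie above~\eqref{eq:JW}, one can moreover place exactly one estimate in each cell. The gap between \eqref{eq:JW} and \eqref{eq:new} is thus a cost of allowing weak change-points.

\subsection{Notation and organization of the paper}

Vectors are identified with functions on $[1,n+1)$ that are constant on each $[i,i+1)$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product. The letter $C$ denotes an absolute constant that may change from line to line.

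Section~\ref{sec:lower} contains the impossibility results. Section~\ref{sec:proc} presents the procedure and the main theorem, and Section~\ref{sec:count} treats the estimation of $K$. Open questions are collected in Section~\ref{sec:disc} and proofs in Sections~\ref{sec:plower} and~\ref{sec:pupper}.

\section{Impossibility results}\label{sec:lower}

In this section the noise is standard Gaussian and $\eta\in(0,1)$ is fixed. The integers $h,m$ may depend on $n$, with $n/h\to\infty$. We write $s=\sqrt{2\log(n/h)}$ and $x=\sqrt{2\log m}$.

\subsection{A change-point next to a large one}

Suppose that a very large jump is followed by a moderate one at distance $h$. Reporting both is safe only if the data rule out that the mean is constant over the $2h$ observations after the large jump. Observations further away do not help, which is why $S_k$ appears.

\begin{prp}\label{prp:one}
Fix an integer $L\ge2$ and $\zeta\in(0,1/2]$. Let $H,\Delta>0$ satisfy
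\[
\frac{\Delta^2h}{2}\le(1-\eta)\,\frac{1+\zeta}{1+2\zeta}\,s^2 .
\]
Suppose that $\wt$ satisfies {\rm(NoSp)} with probability at least $1-\alpha$ for every $\theta$. Then there are $\theta$ and $k$ with $\Delta_{k-1}=H$, $\ell_{k-1}=1$, $\Delta_k=\Delta$, $d_{k-1}=h$ and $d_k=Lh$, such that, uniformly in $H$,
\[
\P_\theta\big(\tau_{k-1}\in\wt\ \text{ and }\ \dist(\wt,\tau_k)\le\zeta h\big)\le\alpha+o(1).
\]
\end{prp}

\subsection{Many change-points}

\begin{prp}\label{prp:many}
Assume that $h$ is odd, $h\to\infty$, $m\to\infty$ and $m\le n/h$. For any $\wt$, there are $\theta$ and a set $\cK$ of at most $m$ indices, with $d_{k-1}=d_k=h$ and $S_k=E_k=(1-\eta)(s+\sqrt2\,x)$ for $k\in\cK$, such that
\[
\P_\theta\big(\text{\rm(NoSp) holds and }\dist(\wt,\tau_k)\le h/2\text{ for all }k\in\cK\big)\to0 .
\]
\end{prp}

The proof superposes two staircases with slightly different periods. The data then force $J$ estimates into $J-1$ intervals, each of which could be a single cell.

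\begin{prp}\label{prp:count}
Assume that $m\to\infty$ and $m\le n/h$. For any $\widehat K$, there is $\theta$ with $K\le m$, all of whose change-points satisfy $\ell_k=h$ and $E_k\ge(1-\eta)(s+x)$, such that $\P_\theta(\widehat K=K)\to0$.
\end{prp}

\section{Selection of plausible steps}\label{sec:proc}

\subsection{Definition}

The procedure depends on $\eta\in(0,1)$, on $q>0$, and on an integer $m\ge1$. The latter is the number of change-points for which a simultaneous guarantee is wanted. It is not a bound on $K$. For integers $1\le h\le n$, put
\[
s_h=\sqrt{2\log(n/h)+q},\qquad x_h=\sqrt{2\log\big(m\wedge(n/h)\big)}\le s_h,
\]
and
\[
\Lambda(s,x)=\max\Big\{s+\sqrt2\,x,\ \frac{s+3x}{\sqrt2}\Big\},\qquad \lambda_h=(1+\eta)\Lambda(s_h,x_h).
\]

Fix $\delta\le c_0\eta^2$ with $1/\delta$ an integer, where $c_0$ is a small absolute constant, and let $\bar x_h=x_h+\delta s_h$. For $g$ a power of two, the \emph{$g$-blocks} are the intervals $[ig,(i+1)g)$, and $\Pi_g$ averages a function over each block. Let $g_h$ be the largest power of two not exceeding $1\vee\delta^5h$. For an interval $I\subset[1,n+1)$, let $\|f\|_{I,h}$ be the $L^2$ norm of $\Pi_{g_h}f$ on the union of the $g_h$-blocks contained in $I$. This seminorm increases with $I$, decreases with $h$, and is at most $\|f\|_{L^2(I)}$.

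A \emph{step} with centre $t$ and half-width $h$ is a function $\vartheta$ on $I=[t-h,t+h)$ that is constant on each half of $I$. If its jump is $\Delta$, its \emph{amplitude} is $|\Delta|\sqrt{h/2}$. A step with integer $t,h$ and $I\subset[1,n+1)$ is \emph{plausible} if
\begin{itemize}
\item $\|Y-\vartheta\|_{I,h}\le\bar x_h$;
\item its amplitude is at least $\lambda_h$, and at most $2\lambda_h$ when $h\ge2$.
\end{itemize}

Scan the pairs $(t,h)$ by increasing $h$. Whenever a plausible step $\vartheta$ exists at $(t,h)$, pick one and do the following.
\begin{enumerate}
\item \emph{Discard} it if a point $b'$ selected earlier, at half-width $h'$, satisfies either $|b'-t|\le h/2$, or both $h'<\delta h$ and $|b'-t|\le(1-3\delta)h$.
\item Otherwise \emph{select} an integer $b$ with $|b-t|\le\delta h$ that minimizes the residual sum of squares on $I$ when the jump of $\vartheta$ is moved to $b$.
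\end{enumerate}
The estimator $\wt$ is the set of selected points. Giving priority to narrow intervals follows~\cite{BCF,VFLR}, and the scale-dependent calibration goes back to~\cite{DS}.

\subsection{Detection and localization at the sharp threshold}

\begin{thm}\label{thm:main}
For each $\eta\in(0,1)$ there is a constant $c$ such that the following holds for all $n,m\geq1$, all $q\ge c$ and all $\theta\in\mathbb R^n$.
\begin{enumerate}
\item[(a)] The estimator $\wt$ satisfies {\rm(NoSp)} on an event $\cB$ of probability at least $1-e^{-q/c}$.
\item[(b)] Let $\cK$ be any set of at most $m$ indices such that
\[
S_k\ge(1+\eta)\,\Lambda(s_{\ell_k},x_{\ell_k}),\qquad k\in\cK .
\]
There is an event $\cA\subset\cB$ of probability at least $1-2e^{-q/c}$ for which every $k\in\cK$ satisfies {\rm(Detec)} and {\rm(Loc)}, with constants $c$ and $c'=3$.
\end{enumerate}
\end{thm}

We have $\Lambda(s,x)=s+\sqrt2x$ for $x\le(\sqrt2-1)s$, and $(\sqrt2-1)^2>1/6$. Theorem~\ref{thm:main} thus matches Proposition~\ref{prp:many} when $m\le(n/\ell_k)^{1/6}$. For all $x\le s$, we have $\Lambda(s,x)\le(4-2\sqrt2)(s+\sqrt2x)$, and $4-2\sqrt2<1.18$. Taking $m=n$ covers all change-points at once, under a condition whose leading term is $\Delta_k^2\ell_k\ge32\log(n/\ell_k)$. The lower bound has $12+8\sqrt2\approx23.3$ in place of $32$.

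The main point of the proof is that two neighbouring estimates are certified \emph{jointly}. If they shared a cell, $\theta$ would be constant on an interval around each of them, and the noise on both intervals together is bounded by a single $s_h$. Testing the two intervals separately would lose a factor $\sqrt2$ in the leading term.

\begin{cor}\label{cor}
Consider Gaussian noise, or the class of all noise distributions allowed in the model.
\begin{enumerate}
\item[(a)] Every $\kappa>\sqrt2$ is achievable and no $\kappa<\sqrt2$ is. No $\kappa<\sqrt{3/2}$ is achievable even if {\rm(Loc)} is dropped.
\item[(b)] Every $\kappa>4$ is uniformly achievable and no $\kappa<1+\sqrt2$ is.
\end{enumerate}
\end{cor}

\section{Counting the change-points}\label{sec:count}

Call $(I,h)$ a \emph{window} if $1\le h\le n$ and $I\subset[1,n+1)$ is an interval of length at most $\delta^{-5}h$. A set $T\subset\{2,\dots,n\}$ is \emph{admissible} if, for every window $(I,h)$ with at most one point of $T$ in the interior of $I$, some vector $\theta'$ with change-points in $T$ satisfies $\|Y-\theta'\|_{I,h}\le(1+\delta)s_h$.

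Let $\widehat K$ be the smallest size of an admissible set. Let $L_k$ and $U_k$ be the smallest and largest positions of the $k$-th point among admissible sets of size $\widehat K$. This is the principle of SMUCE~\cite{FMS}, with tests that now combine the residuals of two adjacent segments. These estimators do not depend on $m$.

\begin{thm}\label{thm:count}
For each $\eta\in(0,1)$ there is a constant $c$ such that the following holds for all $n$, all $q\ge c$ and all $\theta$.
\begin{enumerate}
\item[(a)] With probability at least $1-e^{-q/c}$, we have $\widehat K\le K$.
\item[(b)] If $m$ change-points satisfy $E_k\ge(1+\eta)(s_{\ell_k}+x_{\ell_k})$, then $m\le\widehat K\le K$ with probability at least $1-2e^{-q/c}$.
\item[(c)] If (b) applies with $m=K$, then on the same event $\tau_{k-1}<L_k\le\tau_k\le U_k<\tau_{k+1}$ for all $k$, and $\lceil(L_k+U_k)/2\rceil$ lies in the cell of $\tau_k$.
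\end{enumerate}
\end{thm}

By Proposition~\ref{prp:count}, the threshold is sharp over the whole range of $m$.

\section{Discussion}\label{sec:disc}

\paragraph{Very dense change-points.} We expect \eqref{eq:new} to be the exact threshold for all $m\le n/\ell_k$, but we have not proved it. The loss occurs in Lemma~\ref{lem:two}, when the noise is large enough for two overlapping steps to be plausible together.

\paragraph{Other constants.} Without (Loc), the critical value of $\kappa$ lies in $[\sqrt{3/2},\sqrt2]$ and we do not know it exactly. We have also not tried to optimize the constant $c$ in (Loc).

\paragraph{Practical aspects.} Our procedures serve to identify thresholds. The constants $c$ are large, the procedure of Section~\ref{sec:proc} takes $m$ as an input, and it lacks the near-linear running time available in~\cite{VFLR,JW}.

\section{Proofs of the impossibility results}\label{sec:plower}

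\subsection{Proof of Proposition~\ref{prp:one}}

Cut the series into $M=\lfloor n/(1+(L+1)h)\rfloor$ blocks of length $1+(L+1)h$, and give mean $-H$ to the leftover observations. Let $v$ consist of one entry $-H$, then $h$ zeros, then $Lh$ entries $\Delta$. Let $w=2\lfloor(1+\zeta)h\rfloor$. Obtain $\phi$ from $v$ by replacing entries $2,\dots,w+1$ by their mean. Then
\[
D^2:=\|v-\phi\|^2=\Delta^2h\,\frac{w-h}{w}\le\Delta^2h\,\frac{1+2\zeta}{2+2\zeta}\le(1-\eta)s^2 .
\]
Under $\P_0$ all blocks have mean $\phi$. Under $\P_b$, block $b$ has mean $v$ instead.

Let $t_b$ be the second position of block $b$, and let $\mathcal E_b$ be the event that $t_b\in\wt$ and $\dist(\wt,t_b+h)\le\zeta h$. Under $\P_0$ the cell of $t_b$ contains $[t_b,t_b+w/2]$. Each $\mathcal E_b$ then violates (NoSp), so $\P_0(\bigcup_b\mathcal E_b)\le\alpha$.

Under $\P_0$, the ratios $R_b=d\P_b/d\P_0$ are i.i.d.\ with mean one, and $\E R_b^{1+a}=e^{a(1+a)D^2/2}$. For $a\in(0,1]$, the von Bahr--Esseen inequality~\cite{vBE} bounds the $(1+a)$-th absolute moment of a sum of independent centred variables by twice the sum of their moments. Hence
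\[
\E_0\Big|\frac1M\sum_bR_b-1\Big|^{1+a}\le CM^{-a}(n/h)^{a(1+a)(1-\eta)},
\]
which tends to zero for small $a$. Therefore $M^{-1}\sum_b\P_b(\mathcal E_b)\le\alpha+o(1)$, and some $\P_b$ has the stated property.\qed

\subsection{A product prior}

\begin{lem}\label{lem:prior}
Let the means of $M$ blocks be drawn independently from a fixed number $p$ of vectors $v_j$, with probabilities $\pi_j$. Let $W_b$ be the smallest of the $p$ posterior probabilities in block $b$. Suppose that, for some vector $y$, some fixed $\eta'>0$ and all $j$,
\[
M\pi_j\to\infty\qquad\text{and}\qquad\|v_j-y\|^2\le2(1-\eta')\log(M\pi_j).
\]
Then $\sum_bW_b\to\infty$ in probability.
\end{lem}

\begin{proof}
Let $\varphi$ be the standard Gaussian density and $D_j=\|v_j-y\|$. We have $\E W_b=\int\min_j\pi_j\varphi(\cdot-v_j)$. Under $\mathsf N(y,I)$, the ratio $\varphi(\cdot-v_j)/\varphi(\cdot-y)$ equals $e^{D_jZ_j-D_j^2/2}$ with $Z_j$ standard Gaussian. With probability at least $1/2$, all $Z_j$ exceed $-\sqrt{2p}$. So
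\[
M\,\E W_b\ge\tfrac12\min_jM\pi_j\,e^{-D_j^2/2-\sqrt{2p}D_j}\to\infty .
\]
The $W_b$ are i.i.d.\ in $[0,1]$, so Chebyshev's inequality concludes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prp:many}}

Fix $J\ge4$ large enough that $h^+:=h+h/J+1\le h/(1-\eta)$ for large $n$. Use $M=\lfloor n/((J+3)h)\rfloor$ blocks, each indexed by $[-h,(J+2)h)$, and give mean zero to the leftover observations. Put
\[
A=(1-\eta)s\sqrt{2/h},\qquad B=(1-\eta)x/\sqrt h,\qquad c_j=jh+\lceil jh/J\rceil\quad(0\le j\le J).
\]
Let $y$ have jumps of height $A$ at $h,2h,\dots,Jh$ and jumps of height $B$ at $c_1,\dots,c_{J-1}$. The interval $I_j=[c_{j-1},c_j)$ has length at most $h^+$, and $jh$ is the only jump of $y$ in its interior.

For $1\le j\le J$, let $\theta^j$ equal $y-B$ on $[c_{j-1},jh)$, $y+B$ on $[jh,c_j)$, and $y$ elsewhere. Then $\theta^j$ has a change-point at $jh$ of height $A+2B$, and both adjacent segments have length $h$. Its energy is $(1-\eta)(s+\sqrt2x)$, and $\|\theta^j-y\|^2\le B^2h^+\le(1-\eta)x^2$.

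Let $I_j^*=I_j$, except that $I_1^*$ and $I_J^*$ are extended to the ends of the block. On each $I_j^*$, the sum of squares of $y$ about its mean is at most $A^2h^+/4$. For $j\in\{1,J\}$ this holds because one of the two values of $y$ occurs at most $h/J+1$ times. For $1\le j<J$, obtain $\phi^j$ from $y$ by averaging over $I_j^*$ and over $I_{j+1}^*$. Then $\|\phi^j-y\|^2\le A^2h^+/2\le(1-\eta)s^2$. If $z_j$ is the midpoint of $I_j^*$, the cell of the change-point $c_j$ of $\phi^j$ contains $(z_j,z_{j+1}]$.

Say that a set of estimates \emph{fails for $\theta^j$} if it has no point within $h/2$ of $jh$. Say that it \emph{fails for $\phi^j$} if it has two points in $(z_j,z_{j+1}]$. A set that fails for no $\theta^j$ has $J$ distinct points in $[h/2,Jh+h/2]$, since $h$ is odd. This interval lies in $(z_1,z_J]$, so the set fails for some $\phi^j$. Thus every set fails for at least one of the $2J-1$ vectors.

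In each block, give each $\theta^j$ prior probability $mh/(2Jn)$, and share the remaining mass equally among the $\phi^j$. Lemma~\ref{lem:prior} applies. The blocks are independent given $Y$, so the posterior probability that $\wt$ fails in no block is at most $\prod_b(1-W_b)$, which tends to zero in probability. Let $\cK$ consist of the change-points $jh$ in the blocks carrying some $\theta^j$. Then $|\cK|\le m$ with prior probability tending to one, and the result follows.\qed

\subsection{Proof of Proposition~\ref{prp:count}}

Use blocks of length $(2L+1)h$, and give mean zero to the leftover observations. Let $v$ be constant on the central $h$ entries of a block and zero elsewhere, with $\|v\|=(1-\eta/2)(s+x)$. Each block has mean $v$ with probability $mh/(4n)$, and mean zero otherwise. For a large fixed $L$, every change-point has length $h$ and energy at least $\|v\|\sqrt{L/(L+1)}\ge(1-\eta)(s+x)$. Moreover $K\le m$ with prior probability tending to one.

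Lemma~\ref{lem:prior} applies with $y=sv/(s+x)$. Given $Y$, the variable $K/2$ is a sum of independent Bernoulli variables with variance at least $\frac12\sum_bW_b$. By the Berry--Esseen theorem, its largest atom tends to zero in probability. So does the posterior probability that $K=\widehat K$.\qed

\section{Proofs of the upper bounds}\label{sec:pupper}

Throughout, $q$ is large enough in terms of $\delta$. The sequences $s_h,x_h,\lambda_h$ are nonincreasing. For $h'\le h$, both $s_{h'}-s_h$ and $x_{h'}-x_h$ are at most $\sqrt{2\log(h/h')}$. Hence
\begin{equation}\label{eq:slow}
(s_{h'}-s_h)+(x_{h'}-x_h)+(\lambda_{h'}-\lambda_h)\le\delta^3s_h\qquad\text{for }\delta^5h\le h'\le h .
\end{equation}
Since $x_h\le s_h$ and $\delta$ is small, we also have
\begin{equation}\label{eq:lam}
(1+\eta)(s_h+\sqrt2x_h)\le\lambda_h\le6s_h,\qquad\bar x_h\le0.42\,\lambda_h .
\end{equation}

\subsection{Deviation inequalities}

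Hsu, Kakade and Zhang~\cite[Theorem 2.1]{HKZ} show that $\P(\|\Pi\epsilon\|^2>p+2\sqrt{pt}+2t)\le e^{-t}$ for any orthogonal projector $\Pi$ of rank $p$ and any $t>0$. In particular,
\begin{equation}\label{eq:HKZ}
\P\big(\|\Pi\epsilon\|>\sqrt p+z\big)\le e^{-z^2/2},\qquad z>0 .
\end{equation}
A window $(I,h)$ contains at most $2\delta^{-10}$ of the $g_h$-blocks. The term $\sqrt p$ is therefore negligible when $q$ is large.

\begin{lem}\label{lem:noise}
There is a constant $c$, depending only on $\delta$, with the following properties.
\begin{enumerate}
\item[(i)] The event $\cB$ that $\|\epsilon\|_{I,h}\le\sqrt{2\log(n/h)}+\delta s_h$ for all windows has probability at least $1-e^{-q/c}$.
\item[(ii)] Given at most $2m$ fixed windows, the event that $\cB$ holds and $\|\epsilon\|_{I,h}\le\bar x_h$ for each of them has probability at least $1-2e^{-q/c}$.
\end{enumerate}
\end{lem}

\begin{proof}
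(i) If $2^j\le h<2^{j+1}$, then $I$ lies in one of at most $Cn2^{-j}$ intervals
$I'=[i2^j,(i+3\delta^{-5})2^j)\cap[1,n+1)$, and $\|\epsilon\|_{I,h}\le\|\epsilon\|_{I',2^j}$. Apply \eqref{eq:HKZ} to each $I'$, with $z=\sqrt{2\log(n2^{-j})}+\delta s_{2^j}/2$. The total failure probability is at most
\[
C\sum_{2^j\le n}(2^j/n)^{\delta^2/4}e^{-\delta^2q/8}\le C\delta^{-2}e^{-\delta^2q/8}.
\]
(ii) Windows with $m\ge n/h$ are covered by $\cB$. By \eqref{eq:HKZ}, each of the others fails with probability at most $m^{-1}e^{-\delta^2q/8}$.
\end{proof}

\subsection{Two steps that fit the same data}

In this subsection, centres and half-widths are real numbers. For a step $\vartheta$ with centre $t$ and half-width $h$, and for $\xi\in[0,1]$, define
\[
f_{\vartheta,\xi}=\pm(2h)^{-1/2}\sign(\cdot-t)\,\mathbf 1_{(t-\xi h,\,t+\xi h)},
\]
where the sign is that of the jump. This function has mean zero and squared norm $\xi$. Its inner product with $\vartheta$ is $\xi$ times the amplitude.

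\begin{lem}\label{lem:two}
Let $0\le x\le s$. Let $\vartheta,\vartheta'$ be steps with half-widths $h\ge h'$, amplitudes at least $\lambda>0$, and centres at distance $u\ge h/2$. Suppose that each is within $L^2$ distance $x$ of a function $y$ on its own domain. Let $\xi,\xi'\ge0$ satisfy $\xi+\xi'=\gamma^2$, where $\gamma=\sqrt{1\wedge(u/h)}$. If
\[
\langle f_{\vartheta,\xi}+f_{\vartheta',\xi'},\,y\rangle\le\gamma s,
\]
then $\lambda\le\Lambda(s,x)$.
\end{lem}

\begin{proof}
Write $f=f_{\vartheta,\xi}$, $f'=f_{\vartheta',\xi'}$ and $p=\sqrt2x$. We work in the direct sum of the $L^2$ spaces of the two domains. The vector $R=(\vartheta-y,\vartheta'-y)$ has norm at most $p$. The unit vector $H=(f,f')/\gamma$ satisfies $\langle H,R\rangle\ge\lambda\gamma-s$. If $\gamma=1$, this gives $\lambda\le s+p$. Assume now that $\gamma<1$ and, by symmetry, that the centres satisfy $t<t'$. Put $w=\sqrt{1-\gamma^2}/\gamma\in(0,1]$.

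\emph{A second constraint.} The interval $J=(t'-\gamma^2h',\,t'+(1-\gamma^2)h')$ lies in the domain of $\vartheta'$. It also lies in $(t,t+h)$, where $\vartheta$ is constant. Let $k$ equal $\vartheta'$ minus its mean on $J$, and zero outside $J$. If $\Delta'$ is the jump of $\vartheta'$, then
\[
\|k\|^2=\Delta'^2\gamma^2(1-\gamma^2)h',\qquad\|k\|_{L^1}=2|\Delta'|\gamma^2(1-\gamma^2)h' .
\]
The functions $f,f'$ have disjoint supports, because $\xi h+\xi'h'\le u$, and both are bounded by $(2h')^{-1/2}$. So the unit vector $U=(-k,k)/(\sqrt2\|k\|)$ satisfies
\[
\langle U,R\rangle=\frac{\|k\|}{\sqrt2}\ge\lambda\gamma^2w,\qquad
\langle U,H\rangle\le\frac{\|k\|_{L^1}}{2\sqrt{h'}\,\gamma\|k\|}=\gamma w .
\]

\emph{Combining the constraints.} Let $\sigma=s\wedge\lambda\gamma^3$ and $a=\lambda\gamma-\sigma\geq0$, and set
\[
V=(a-\sigma w^2)H+(\sigma w/\gamma)\,U .
\]
The coefficient $a-\sigma w^2=\lambda\gamma-\sigma/\gamma^2$ is nonnegative, and it vanishes unless $\sigma=s$. The bounds above give $\|V\|^2\le a^2+\sigma^2w^2\le\langle V,R\rangle$. By the Cauchy--Schwarz inequality,
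\begin{equation}\label{eq:con}
a^2+\sigma^2w^2\le p^2,\qquad\text{while}\qquad\lambda=\sqrt{1+w^2}\,(\sigma+a).
\end{equation}

\emph{Optimization.} We show that \eqref{eq:con} implies $\lambda\le\max\{\sigma+p,\ \sigma/\sqrt2+3p/2,\ 2p\}$. This maximum is at most $\Lambda(s,x)$, since $\sigma\le s$ and $x\le s$. If $p\ge\sqrt2\sigma$, then
\[
\lambda^2\le2(1+w^2)\big(p^2+\sigma^2(1-w^2)\big)\le(1+w^2)(3-w^2)p^2\le4p^2 .
\]
Otherwise, rescale so that $\sigma=1$ and $p<\sqrt2$. Then $0\le a\le p$ and
\[
\lambda^2\le\Gamma(p,a):=(1+p^2-a^2)(1+a)^2,\qquad\partial_a\Gamma=2(1+a)(1+p^2-a-2a^2).
\]
Let $p_0=(\sqrt5-1)/2$. For $p\le p_0$, the derivative is nonnegative on $[0,p]$, so $\lambda\le1+p$.

Finally, let $p_0\le p\le\sqrt2$. For all $a\ge0$ we have $\Gamma(p_0,a)\le(1+p_0)^2$ and $\Gamma(\sqrt2,a)\le8$. Since $\Gamma$ is affine in $p^2$, it follows that $\lambda^2\le\beta_0+\beta_1p^2$, where $\beta_0,\beta_1>0$ interpolate these two values. The function $p\mapsto\sqrt{\beta_0+\beta_1p^2}$ is convex. It is at most $1/\sqrt2+3p/2$ at $p_0$ and at $\sqrt2$, hence on the whole interval.
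\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We work on the event $\cB$ of Lemma~\ref{lem:noise}.

\paragraph{Step 1: recentring.}
Let $b$ be selected from the step $\vartheta$ at $(t,h)$. Let $g$ be a power of two with $g_h\le g\le1\vee\delta^4h$, and let $y=\Pi_gY$. Let $\widetilde\vartheta$ be the step with the same two values as $\vartheta$, with centre $b$ and half-width $\widetilde h=(1-2\delta)h$. Its amplitude is at least $(1-2\delta)\lambda_h$, and on its domain
\begin{equation}\label{eq:rec}
\|y-\widetilde\vartheta\|\le x_h+C\sqrt\delta\,s_h .
\end{equation}
Indeed, this domain is covered by $g$-blocks contained in $[t-h,t+h)$, so $\|y-\Pi_g\vartheta\|\le\bar x_h$ there. If $h=1$, then $\Pi_g\vartheta=\widetilde\vartheta$ on this domain. If $h\ge2$, the two functions differ by at most $Cs_h/\sqrt h$, on a set of measure at most $2\delta h$.

\paragraph{Step 2: every selected point is close to a change-point.}
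Let $J=(b-(1-5\delta)h,\,b+(1-5\delta)h)$. We claim that
\begin{equation}\label{eq:sig}
\min_{\mu\in\mathbb R}\|\theta-\mu\|_{L^2(J)}\ge\eta s_h/2 .
\end{equation}
Take $g=g_h$ and $f=f_{\widetilde\vartheta,\xi}/\sqrt\xi$, where $\xi\widetilde h=(1-6\delta)h$. By \eqref{eq:lam} and \eqref{eq:rec}, $\langle f,y\rangle\ge(1+\eta-C\sqrt\delta)s_h$. On $\cB$ we have $\langle f,\Pi_g\epsilon\rangle\le(1+\delta)s_h$. Lastly, $\langle f,\Pi_g\theta\rangle$ is at most the left side of \eqref{eq:sig}. This is because $f$ has mean zero, and either $\Pi_g\theta=\theta$ (if $g=1$) or all blocks meeting the support of $f$ lie in $J$ (if $g>1$). This proves \eqref{eq:sig}.

In particular, $J$ contains a change-point, and $\wt$ is empty when $K=0$.

\paragraph{Step 3: (NoSp).}
Suppose that $b'$, of half-width $h'$, is selected before $b$, so that $h'\le h$. Suppose also that both lie in the cell of a change-point $\tau$. Put $r=|b-\tau|$, $r'=|b'-\tau|$ and $u=|b-b'|\le r+r'$. There is no change-point in $(b-r,b+r)$ or in $(b'-r',b'+r')$. By Step~2, $r<(1-5\delta)h$ and $r'<h'$.

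If $h'<\delta h$, then $|b'-t|<(1-3\delta)h$, and the step at $(t,h)$ would have been discarded. So $h'\ge\delta h$. Since that step was not discarded, we also have $u>h/2-\delta h=\widetilde h/2$.

Step~1 applies to both points, with the same $g=g_h$ and the same $y$. Choose $\xi\le r/\widetilde h$ and $\xi'\le r'/\widetilde h$ with $\xi+\xi'=\gamma^2=1\wedge(u/\widetilde h)$. Let $f=f_{\widetilde\vartheta,\xi}$ and $f'=f_{\widetilde\vartheta',\xi'}$. Their supports are disjoint, $\theta$ is constant on each of them, and the two steps lie in an interval of length at most $5h$. We claim that
\begin{equation}\label{eq:flat}
\langle f+f',y\rangle\le\gamma(1+C\delta)s_h .
\end{equation}
If $g=1$, the left side equals $\langle f+f',\epsilon\rangle$, and \eqref{eq:flat} holds on $\cB$.

If $g>1$, shorten each support by $g$ at both ends. The shortened functions are orthogonal to $\Pi_g\theta$, so the same bound applies to them. The removed parts have mean zero and norm at most $C\sqrt{g/h'}\le C\delta^2$. By \eqref{eq:rec} and the upper bound on amplitudes, $y$ is within distance $Cs_h$ of a constant on the domain of each recentred step. The removed parts thus contribute at most $C\delta^2s_h$, and \eqref{eq:flat} follows.

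By \eqref{eq:slow}, \eqref{eq:rec}, \eqref{eq:flat} and Lemma~\ref{lem:two},
\[
(1-2\delta)\lambda_h\le\Lambda\big(s_h+C\sqrt\delta s_h,\ x_h+C\sqrt\delta s_h\big)\le(1+C\sqrt\delta)\Lambda(s_h,x_h).
\]
This is false for $\delta\le c_0\eta^2$, which proves (a).

\paragraph{Step 4: (Detec).}
For $k\in\cK$, let $h_k\le\ell_k$ be the smallest integer $h$ with $|\Delta_k|\sqrt{h/2}\ge\lambda_h$. If $h_k\ge2$, minimality and \eqref{eq:slow} give
\begin{equation}\label{eq:hk}
\lambda_{h_k}\le|\Delta_k|\sqrt{h_k/2}\le2\lambda_{h_k}.
\end{equation}
Let $\cA$ be the event of Lemma~\ref{lem:noise}(ii) for the windows $([\tau_k-h_k,\tau_k+h_k),h_k)$, $k\in\cK$. On $\cA$, the restriction of $\theta$ to each of these intervals is a plausible step. We use the following fact.
\begin{quote}
$(\ast)$ If a plausible step exists at $(\tau_k,w)$ with $w\le h_k$, then some point $b'$ selected at a half-width $h'\le w$ satisfies $|b'-\tau_k|\le w/2$.
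\end{quote}
This is clear if the step is selected, or if it is discarded by the first rule. Under the second rule, Step~2 gives a change-point within $h'<\delta w$ of $b'$. That change-point is at distance less than $\ell_k$ from $\tau_k$, so it is $\tau_k$, and $(\ast)$ holds again.

Thus $\dist(\wt,\tau_k)\le h_k/2\le\ell_k/2$ on $\cA$. If $h_k=1$, the distance is zero, and both (Detec) and (Loc) hold. Otherwise \eqref{eq:hk} gives $n/h_k\le n\Delta_k^2$ and then $h_k\le C(\log(n\Delta_k^2)+q)/\Delta_k^2$. This proves (Detec).

\paragraph{Step 5: (Loc).}
Fix $k\in\cK$ with $h:=h_k\ge2$. Write $\tau,\Delta$ for $\tau_k,\Delta_k$, and $s,\bar x,\lambda$ for $s_h,\bar x_h,\lambda_h$. Let $Z=[\tau-h,\tau+h)$ and
\[
\cN=\big\{\|\epsilon\|_{Z,\lceil\delta h\rceil}\le\delta^2s\big\}.
\]
By \eqref{eq:HKZ}, $\P(\cN^c)\le e^{-\delta^4s^2/8}$. We work on $\cA\cap\cN$.

\emph{A narrow selected step.} Let $w$ be the smallest positive integer with
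\begin{equation}\label{eq:w}
|\Delta|\sqrt{w/2}\ge\lambda-\bar x+2\delta^2s .
\end{equation}
By \eqref{eq:lam} and \eqref{eq:hk}, $h/16\le w\le h$. Restrict $\theta$ to $[\tau-w,\tau+w)$ and, if its amplitude is below $\lambda_w$, move its two values apart symmetrically until the amplitude is $\lambda_w$. By \eqref{eq:slow} and \eqref{eq:w}, this moves it by at most $\bar x-\delta^2s$ in $L^2$. The resulting step is therefore plausible.

By $(\ast)$, some $b'$ selected from a step $\vartheta'$ at $(t',h')$ satisfies $h'\le w$ and $|b'-\tau|\le w/2$. We have $h'\ge\delta h$. Otherwise the left side of \eqref{eq:sig} for $b'$ would be at most $|\Delta|\sqrt{h'/2}\le2\sqrt\delta\lambda<\eta s/2$.

Let $Z'=Z\cap[t'-h',t'+h')$, which has length at least $h'$. Then
\begin{equation}\label{eq:close}
\|\theta-\vartheta'\|_{L^2(Z')}\le\bar x+C\delta^2s .
\end{equation}
Indeed, this bound holds for $\|\cdot\|_{Z',h'}$ by plausibility, $\cN$ and \eqref{eq:slow}. The two norms agree if $g_{h'}=1$. If $g_{h'}>1$, then $\theta-\vartheta'$ has at most two jumps on $Z'$, each of size at most $Cs/\sqrt{h'}$, so it is bounded by $Cs/\sqrt{h'}$. Only four blocks distinguish the two norms, and they contribute at most $Cs\sqrt{g_{h'}/h'}\le C\delta^2s$.

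\emph{Its centre is close to $\tau$.} Let $z=|t'-\tau|/h'$. If $z>1/2$, the support of $f_{\vartheta',1/3}$ lies in $Z'$, and $\theta$ is constant on it. Then \eqref{eq:close} gives $\lambda/\sqrt3\le\bar x+C\delta^2s$, which contradicts \eqref{eq:lam}.

If $0<z\le1/2$, the integer $r=(1-z)h'$ is smaller than $w$, so \eqref{eq:w} fails for $r$. The unit vector $f_{\vartheta',1-z}/\sqrt{1-z}$ is supported in $Z'$. Its inner product with $\vartheta'$ is at least $\lambda\sqrt{1-z}$. Its inner product with $\theta$ is at most $|\Delta|\sqrt{r/2}\,(1-2z)/(1-z)$. Hence
\[
\lambda\sqrt{1-z}\le(\lambda-\bar x)\frac{1-2z}{1-z}+\bar x+C\delta^2s .
\]
Multiply by $1-z$ and use $(1-z)^{3/2}\ge1-3z/2$. This gives $z(\lambda/2-\bar x)\le C\delta^2s$. By \eqref{eq:lam}, $z\le C\delta^2\le\delta$. So $\tau$ is one of the positions among which $b'$ was chosen.

\emph{The least-squares step.} Let $\Delta'$ be the jump of $\vartheta'$. On each side of $\tau$, both $\theta$ and $\vartheta'$ are constant on a subinterval of $Z'$ of length at least $(1-\delta)h'$. By \eqref{eq:lam} and \eqref{eq:close}, their values there differ by at most $0.3|\Delta'|$. So $\Delta'$ has the sign of $\Delta$, and $|\Delta|\le1.6|\Delta'|$. The average of the two values of $\vartheta'$ lies between the two values of $\theta$, at distance at least $0.2|\Delta'|\ge|\Delta|/8$ from each.

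If $b'=\tau-j$ with $j\geq 1$, the optimality of $b'$ therefore forces
\[
\sign(\Delta)\sum_{i=\tau-j}^{\tau-1}\epsilon_i\ge j|\Delta|/8 .
\]
Apply the maximal inequality to the exponential supermartingale with parameter $|\Delta|/8$. The probability that this occurs for some $j\ge\rho$ is at most $e^{-\rho\Delta^2/128}$. The case $b'>\tau$ is symmetric. So, for $\rho>0$,
\[
\P\big(\cA\cap\{\dist(\wt,\tau)\ge\rho\}\big)\le2e^{-\rho\Delta^2/128}+e^{-\delta^4s^2/8}.
\]
The left side vanishes for $\rho>h/2$, by Step~4. For $\rho\le h/2$, \eqref{eq:hk} gives $\rho\Delta^2\le Cs^2$. In both cases the left side is at most $3e^{-\rho\Delta^2/c}$, which is (Loc).\qed

\subsection{Proof of Corollary~\ref{cor}}

Condition \eqref{eq:high} implies $S_k>\kappa s_{\ell_k}/\sqrt2$. The positive statements follow from Theorem~\ref{thm:main} with $\eta$ small and $q$ large. Take $m=1$, for which $\Lambda(s_h,x_h)=s_h$, and $m=n$, for which $\Lambda(s_h,x_h)\le2\sqrt2s_h$.

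For the negative statements, take $\alpha=1/4$ and $h$ odd of order $\sqrt n$. In Proposition~\ref{prp:one}, choose the largest allowed $\Delta$, and take $H$ large enough that $\tau_{k-1}$ has high energy. Then (Detec) forces $\tau_{k-1}\in\wt$, and
\[
E_k^2=(1-\eta)\,\frac{L}{L+1}\,\frac{2+2\zeta}{1+2\zeta}\cdot2\log(n/h).
\]
If $\kappa^2<3/2$, then $\tau_k$ has high energy for $\zeta=1/2$ and suitable $\eta,L$, and (Detec) gives $\dist(\wt,\tau_k)\le\zeta h$. If $\kappa^2<2$, then $\tau_k$ has high energy for suitable $\zeta,\eta,L$, and (Loc) gives the same bound with probability $1-o(1)$ on $\cA$, because $\Delta^2h\to\infty$. In both cases we get $1-2\alpha\le\alpha+o(1)$, a contradiction. The negative part of (b) is Proposition~\ref{prp:many} with $m=\lfloor n/h\rfloor$.\qed

\subsection{Proof of Theorem~\ref{thm:count}}

On $\cB$ the true set of change-points is admissible, which proves (a). Let $\cK$ be the set of indices in (b), and let $N=1/\delta$.

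\paragraph{Arms and chains.}
Set $\ell_0=\ell_{K+1}=n$. We give each $\tau_k$ a left arm and a right arm, of lengths $a_k^-$ and $a_k^+$. Consider the segment $[\tau_k,\tau_{k+1})$ and let $\underline\ell=\ell_k\wedge\ell_{k+1}$.
\begin{itemize}
\item If $d_k\le N^2\underline\ell$, call the segment \emph{short} and set $a_k^+=a_{k+1}^-=d_k$.
\item Otherwise, an endpoint of length $\underline\ell$ gets an arm of length $N\underline\ell$. The other endpoint, of length $\ell$ say, gets an arm of length $N\ell\wedge(d_k-N\underline\ell)$. These two arms do not overlap.
\end{itemize}
An arm $a$ of $\tau_k$ in a segment of length $d$ always satisfies $N\ell_k\wedge(1-\delta)d\le a\le N^2\ell_k\wedge d$. Hence
\[
\widetilde E_k^2:=\Delta_k^2\,\frac{a_k^-a_k^+}{a_k^-+a_k^+}\ge(1-C\delta)E_k^2 .
\]
A \emph{chain} is a set $\{i,\dots,j\}\subset\cK$ whose consecutive members are joined by short segments. Its \emph{span} is $(\tau_i-a_i^-,\tau_j+a_j^+)$.

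For a chain of one or two elements, let $h$ be its smallest length $\ell_k$. All its lengths are at most $N^2h$, and its span has length at most $3N^4h$. So the span and $h$ form a window. Let $\cA$ be the event of Lemma~\ref{lem:noise}(ii) for these windows, of which there are at most $2m$.

\paragraph{Claim.} \emph{On $\cA$, every admissible set $T$ has at least $j-i+1$ points in the span of every chain $\{i,\dots,j\}$.}

Take a counterexample that is minimal for inclusion, and let $c_{i-1}$ and $c_j$ be the ends of its span. Apply minimality to the subchains $\{i,\dots,k\}$ and $\{k+1,\dots,j\}$. It shows that the span contains exactly $j-i$ points $c_i<\dots<c_{j-1}$ of $T$, and that $\tau_k<c_k<\tau_{k+1}$ for $i\le k<j$. Put
\[
\alpha_k=\frac{\tau_k-c_{k-1}}{a_k^-},\qquad\beta_k=\frac{c_k-\tau_k}{a_k^+},\qquad i\le k\le j .
\]
Then $\alpha_i=\beta_j=1$, and $\beta_k+\alpha_{k+1}=1$ for $k<j$.

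Let $k$ be the first index with $\alpha_k\le\beta_k$. If $k=i$, then $i=j$, and we set $\mathcal S=\{i\}$. Otherwise we set $\mathcal S=\{k-1,k\}$. In both cases
\[
\sum_{l\in\mathcal S}\alpha_l\wedge\beta_l=1 .
\]
Let $I=\bigcup_{l\in\mathcal S}[c_{l-1},c_l)$ and $h=\min_{l\in\mathcal S}\ell_l$. The interior of $I$ contains at most one point of $T$.

Any $\theta'$ with change-points in $T$ is constant on each $[c_{l-1},c_l)$. Keep only the $g_h$-blocks contained in some $[c_{l-1},\tau_l)$ or $[\tau_l,c_l)$. Each of these intervals loses at most $2\delta^5h$ in length, and nothing if $g_h=1$. Every arm of an element of $\mathcal S$ has length at least $h/2$. Therefore
\[
\|\theta-\theta'\|_{I,h}^2\ge\sum_{l\in\mathcal S}\big(\alpha_l\wedge\beta_l-4\delta^5\big)_+\widetilde E_l^2\ge(1-C\delta)\min_{l\in\mathcal S}E_l^2 .
\]
By \eqref{eq:slow} and the definition of $\cA$,
\[
\|Y-\theta'\|_{I,h}\ge(1+\eta-C\delta)(s_h+x_h)-\bar x_h>(1+\delta)s_h .
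\]
So $T$ is not admissible. This proves the claim.

\paragraph{Conclusion.}
Any nonempty $\cK'\subset\cK$ splits into maximal chains, and their spans are disjoint. So an admissible set has at least $|\cK'|$ points in $(\tau_{\min\cK'-1},\tau_{\max\cK'+1})$. Taking $\cK'=\cK$ proves (b).

If $m=K$, then $\widehat K=K$, and the true set is admissible, so $L_k\le\tau_k\le U_k$. Taking $\cK'=\{1,\dots,k\}$ gives $U_k<\tau_{k+1}$, and taking $\cK'=\{k,\dots,K\}$ gives $L_k>\tau_{k-1}$. It follows that
\[
\frac{\tau_{k-1}+\tau_k}{2}<\Big\lceil\frac{L_k+U_k}2\Big\rceil\le\frac{\tau_k+\tau_{k+1}}{2},
\]
which proves (c).\qed

\begin{thebibliography}{99}

\bibitem{ADH} E.~Arias-Castro, D.~L. Donoho and X.~Huo. Near-optimal detection of geometric objects by fast multiscale methods. \emph{IEEE Trans. Inform. Theory} 51, 2005.

\bibitem{vBE} B.~von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36, 1965.

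\bibitem{BCF} R.~Baranowski, Y.~Chen and P.~Fryzlewicz. Narrowest-over-threshold detection of multiple change points and change-point-like features. \emph{J. R. Stat. Soc. Ser. B} 81, 2019.

\bibitem{ChanWalther} H.~P. Chan and G.~Walther. Detection with the scan and the average likelihood ratio. \emph{Statist. Sinica} 23, 2013.

\bibitem{ChoKirch} H.~Cho and C.~Kirch. Two-stage data segmentation permitting multiscale change points, heavy tails and dependence. arXiv:1910.12486.

\bibitem{DW} L.~Davis and G.~Walther. An optimal false discovery rate controlling procedure for changepoint detection. arXiv:2608.00219, 2026.

\bibitem{DS} L.~D\"umbgen and V.~G. Spokoiny. Multiscale testing of qualitative hypotheses. \emph{Ann. Statist.} 29, 2001.

\bibitem{FMS} K.~Frick, A.~Munk and H.~Sieling. Multiscale change point inference. \emph{J. R. Stat. Soc. Ser. B} 76, 2014.

\bibitem{HKZ} D.~Hsu, S.~M. Kakade and T.~Zhang. A tail inequality for quadratic forms of subgaussian random vectors. \emph{Electron. Commun. Probab.} 17, 2012.

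\bibitem{JW} J.~Jang and G.~Walther. Fast and optimal changepoint detection and localization using Bonferroni triplets. arXiv:2410.14866, 2024.

\bibitem{Page} E.~S. Page. Continuous inspection schemes. \emph{Biometrika} 41, 1954.

\bibitem{VFLR} N.~Verzelen, M.~Fromont, M.~Lerasle and P.~Reynaud-Bouret. Optimal change-point detection and localization. \emph{Ann. Statist.} 51(4):1586--1610, 2023. arXiv:2010.11470.

\bibitem{WYR} D.~Wang, Y.~Yu and A.~Rinaldo. Univariate mean change point detection: penalization, CUSUM and optimality. \emph{Electron. J. Stat.} 14:1917--1961, 2020.

\bibitem{YaoAu} Y.-C. Yao and S.~T. Au. Least-squares estimation of a step function. \emph{Sankhy\=a Ser. A} 51, 1989.

\end{thebibliography}

\end{document}
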